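\documentclass[11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sc}{\mathrm{S}}
\newcommand{\SQ}{\mathrm{S}^{\mathrm{Q}}}
\newcommand{\SNS}{\mathrm{S}^{\mathrm{NS}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ev}{\mathbf{E}_v}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\ox}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Computability Threshold of Entanglement-Assisted Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
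\maketitle

\begin{abstract}
How reliably can a given number of messages be sent in one use of a noisy channel? For classical channels, Barman and Fawzi identified $1-e^{-1}$ as the best ratio to which an efficient algorithm can approximate the optimal success probability, unless $\mathrm{P}=\mathrm{NP}$. They also showed that shared entanglement improves this probability by a factor of at most $\frac{1}{1-e^{-1}}$. We study the entanglement-assisted success probability itself. By encoding nonlocal games into channels, we prove the following.
\begin{enumerate}
\item For channels with classical input and quantum output, the approximation threshold is exactly $\frac{64}{9\pi^2}\approx 0.7205$. The non-signaling semidefinite program achieves this ratio, and any better ratio would decide the halting problem. In the worst case, therefore, no computable converse bound improves on the meta-converse.
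\item The problem remains undecidable for classical channels, for every ratio above $\frac{8}{3\pi}\approx 0.8488$.
\item For classical channels, the factor $\frac{1}{1-e^{-1}}$ is tight for entanglement, and not only for non-signaling boxes.
\end{enumerate}
\end{abstract}

\section{Introduction}

When a channel is used many times, entanglement between the sender and the receiver is well understood. The assisted capacity has a single-letter formula, and for a channel with classical input it equals the unassisted capacity~\cite{BSST}. For a single use much less is known. Entanglement can raise the probability of correct decoding~\cite{CLMW,PLMKR,HMSW}, but no bound is available on the dimension of the state that a good code needs. It is thus unclear how one would compute the optimal entanglement-assisted success probability $\SQ(W,k)$ for sending $k$ equiprobable messages over a channel $W$.

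Barman and Fawzi~\cite{BF} settled the corresponding question for the unassisted success probability $\Sc(W,k)$ of a classical channel. They compared it with the non-signaling value $\SNS(W,k)$, which is a form of the meta-converse~\cite{PPV,Mat}, and proved
\begin{equation}\label{eq:BF}
\Sc(W,\ell)\ \ge\ \frac{k}{\ell}\left(1-e^{-\ell/k}\right)\SNS(W,k)\ \ge\ \frac{k}{\ell}\left(1-e^{-\ell/k}\right)\SQ(W,k) .
\end{equation}
The first inequality is tight, and it is NP-hard to approximate $\Sc(W,k)$ with a ratio above $1-e^{-1}$. Their work leaves open whether entanglement can realize the whole advantage that~\eqref{eq:BF} permits, and how well $\SQ$ can be approximated. Berta, Fawzi and Scholz~\cite{BFS} gave a hierarchy of semidefinite upper bounds on $\SQ$. Rounding procedures with dimension-dependent ratios were found for classical-quantum channels by Fawzi, Seif and Szil\'agyi~\cite{FSS} and for quantum channels by Oufkir and Berta~\cite{OB}, who also obtained the ratio $1-e^{-1}$ for measurement channels.

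Throughout the paper we write $\gamma=\frac{64}{9\pi^2}$. Our results are as follows.
\begin{itemize}
\item For every $\eps>0$, it is undecidable whether a classical-quantum channel has $\SQ(W,k)=1$ or $\SQ(W,k)\le\gamma+\eps$ (Theorem~\ref{thm:main}). This is our main result. The constant cannot be lowered, since a short calculation gives
\begin{equation}\label{eq:sandwich}
\gamma\,\SNS(W,k)\le \SQ(W,k)\le\SNS(W,k)
\end{equation}
for all such channels (Proposition~\ref{prop:lower}). At the ratio $\gamma$, the problem therefore passes directly from semidefinite programming to undecidability. It follows that the constant in~\eqref{eq:sandwich} is optimal, and that it remains optimal if $\SNS$ is replaced by any computable upper bound, or by the limit of any computable hierarchy of upper bounds (Corollary~\ref{cor:converse}).

\item For classical channels, the same undecidability holds with $\sqrt\gamma=\frac8{3\pi}$ in place of $\gamma$. Here we do not determine the threshold. We show that it lies in $[\gamma,\sqrt\gamma]$.

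\item There are classical channels with $\SQ(W,k)=1$ and $\Sc(W,k)\le 1-e^{-1}+\eps$. In fact one channel makes the whole chain~\eqref{eq:BF} tight up to $\eps$ for all $\ell$ (Theorem~\ref{thm:advantage}).
\end{itemize}

The source of undecidability is the theorem $\mathrm{MIP}^*=\mathrm{RE}$~\cite{JNVWY}. The closest earlier applications of it concern gapped independent set games~\cite{MSSV}, zero-error coding restricted to maximally entangled states and projective measurements~\cite{BMZ}, and interactive covert channels~\cite{Mes}. They do not give an approximation threshold for $\SQ$. Transitions from efficient to undecidable approximation are studied for quantum constraint satisfaction problems in~\cite{MS}. The constant $\gamma$ is known from the discrimination of random pure states~\cite{Mon} and from the little Grothendieck problem over the unitary group~\cite{BKS}. Most of our work goes into showing that no entanglement-assisted code, of any dimension, can beat this constant on the channels that we construct from games of small value.

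\subsection{Outline}
Section~\ref{sec:games} turns a projection game into a channel and deduces the tightness of~\eqref{eq:BF} for entanglement. Section~\ref{sec:main} analyzes the same construction against entanglement-assisted codes and proves the threshold.

\section{Channel coding as a projection game}\label{sec:games}

A \emph{classical-quantum channel} is a finite family of density matrices $W=(W_x)_{x\in X}$. It is \emph{classical} if they are all diagonal. Channels given to an algorithm have entries with rational real and imaginary parts. By the Schmidt decomposition, an entanglement-assisted code is described by an invertible density matrix $\rho$ on a finite-dimensional space $H$, a measurement (POVM) $(E^i_x)_{x\in X}$ on $H$ for each message $i\in[k]$, and a decoding measurement $(D_i)_{i\in[k]}$. Thus
\begin{equation}\label{eq:SQ}
\SQ(W,k)=\sup\ \frac1k\sum_{i,x}\Tr\left[\left(\rho^{1/2}E^i_x\rho^{1/2}\ox W_x\right)D_i\right].
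\end{equation}
Restricting to $\dim H=1$ gives $\Sc(W,k)$. We identify scalars with multiples of the identity and omit tensor factors equal to the identity. Logarithms are natural.

A \emph{projection game} consists of finite sets $U,V,A,B$, a rational distribution $\mu$ on $U\times V$ and maps $\pi_{uv}:A\to B$. Alice receives $u$ and answers $a$, Bob receives $v$ and answers $b$, and they win if $\pi_{uv}(a)=b$. Let $\val$ and $\val^*$ be the suprema of the winning probability without and with finite-dimensional entanglement. We call the game \emph{$\delta$-spread} if the marginal of $\mu$ on $U$ is uniform and $\mu(u|v)\le\delta$ for all $u,v$. The next lemma collects known results; see Appendix~\ref{app:games}.

\begin{lemma}\label{lem:games}
Let $\delta>0$.
\begin{enumerate}
\item[(a)] There is a $\delta$-spread projection game with $\val^*=1$ and $\val\le\delta$.
\item[(b)] There is an algorithm that maps a Turing machine to a $\delta$-spread projection game with $\val^*=1$ if the machine halts and $\val^*\le\delta$ otherwise.
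\end{enumerate}
\end{lemma}

Given a $\delta$-spread game, we build a channel for $k=|U|$ messages. It delivers Alice's question $u$ in a locked form, and the key is the answer that Bob needs in order to win.

Fix $v$ and write $p_u=\mu(u|v)$. When $v$ is fixed, $u$ ranges over the support of $p$. A \emph{lock} is a family of projections $\Pi_{bu}$ on a finite-dimensional space with normalized trace $\tau$, such that $\sum_u\Pi_{bu}=1$ and $\tau(\Pi_{bu})=p_u$ for each $b\in B$. We choose a lock for each $v$. The channel has input alphabet $U\times A$. On input $(u,a)$ it draws $v$ from $\mu(\cdot|u)$, and it outputs $v$ together with the state
\[
\Pi_{bu}/\Tr\Pi_{bu},\qquad b=\pi_{uv}(a).
\]
We use two kinds of lock.
\begin{itemize}
\item \emph{The table lock.} Let $(z_b)_{b\in B}$ be independent random variables with law $p$, defined on a finite uniform probability space. Let $\Pi_{bu}$ be the indicator of $z_b=u$, viewed as a diagonal matrix. The channel is then classical. This is a variant of Feige's construction for maximum coverage~\cite{Fei}.
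\item \emph{The free lock.} Let $(\mathcal F,\tau)$ be the tracial free product of copies $\mathcal C_b$, $b\in B$, of the algebra of functions on $(U,p)$. The \emph{free model} consists of the indicators $\Pi_{bu}\in\mathcal C_b$ of the points $u$. A free lock of accuracy $N$ is a lock in which the trace of every product of at most $N$ projections is within $1/N$ of its value in the free model. Such locks exist, because conjugates of fixed matrices by independent Haar unitaries are asymptotically free~\cite{Voi}. Unitaries with rational real and imaginary parts are dense, so a free lock can be found by exhaustive search. Hiding a message in one of several bases is the idea behind information locking~\cite{DHLST}.
\end{itemize}

We write $\Ev$ for the expectation over the marginal of $\mu$ on $V$.

\begin{proposition}\label{prop:formula}
For any choice of locks, $\SQ(W,k)\ge\val^*$. Moreover, the success probability of an arbitrary code is
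\begin{equation}\label{eq:formula}
\Ev\sum_i(\Tr\ox\tau)\left(\rho^{1/2}\widehat E_i\rho^{1/2}D_i\right),\qquad\text{where}\quad
\widehat E_i=\sum_{b,u}E^i_{bu}\ox\Pi_{bu},\quad E^i_{bu}=\sum_{a:\,\pi_{uv}(a)=b}E^i_{(u,a)},
\end{equation}
and $(D_i)$ is the measurement used by the receiver on output $v$.
\end{proposition}
\begin{proof}
To send $u$, Alice plays the game on question $u$ and feeds $(u,a)$ into the channel. Bob plays on question $v$, obtains $b$, and measures $(\Pi_{bu'})_{u'}$. If they have won the game, his outcome is $u$. Formula~\eqref{eq:formula} follows from~\eqref{eq:SQ} and $\frac1k\mu(v|u)=\mu(v)p_u$.
\end{proof}

This is already enough to determine the largest advantage that entanglement can give on a classical channel.

\begin{theorem}\label{thm:advantage}
For every $\eps>0$ there are a classical channel $W$ and an integer $k$ such that $\SQ(W,k)=1$ and
\[
\Sc(W,\ell)\le\frac k\ell\left(1-e^{-\ell/k}\right)+\eps\qquad\text{for all }\ell\ge1 .
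\]
\end{theorem}
\begin{proof}
Use table locks and the game of Lemma~\ref{lem:games}(a) with $\delta=\eps^3/4$. Then $\SQ(W,k)=1$. We may assume $\ell\ge\eps k$, since otherwise the claimed bound exceeds $1$.

An optimal unassisted code is a set $\mathcal S$ of at most $\ell$ inputs with maximum likelihood decoding, and its success probability is $\frac1\ell\sum_y\max_{x\in\mathcal S}W(y|x)$. For fixed $v$, let $m_b$ be the $p$-measure of the set of $u$ such that $\pi_{uv}(a)=b$ for some $(u,a)\in\mathcal S$. As the $z_b$ are independent, the success probability equals
\[
\frac k\ell\,\Ev\Big[1-\prod_b(1-m_b)\Big],\qquad\text{and}\qquad\Ev\sum_bm_b\le\frac\ell k .
\]
Put $m_*=\max_bm_b$ and $y=e^{-\sum_bm_b}$. If $m_*<1$, then $\prod_b(1-m_b)\ge y^{1/(1-m_*)}\ge y-m_*$ by the weighted AM-GM inequality. The bound $y-m_*$ is trivial if $m_*=1$.

To bound $\Ev m_*$, let Bob answer a maximizer of $m_b$, and let Alice answer a uniformly random $a$ with $(u,a)\in\mathcal S$ if there is one. The questions $u$ that appear in more than $2/\eps$ codewords have probability at most $\eps\ell/(2k)$. Hence $\Ev m_*\le 2\delta/\eps+\eps\ell/(2k)\le\eps\ell/k$. Jensen's inequality gives $\Ev y\ge e^{-\ell/k}$, and the theorem follows.
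\end{proof}

\section{Channel coding with shared entanglement}\label{sec:main}

For a classical-quantum channel, the non-signaling value is the semidefinite program~\cite{MW,FSS,OB}
\begin{equation}\label{eq:NS}
\SNS(W,k)=\max\Big\{\frac1k\sum_x\Tr W_xR_x\ :\ \sum_xR_x=1,\quad 0\le R_x\le p_x,\quad\sum_xp_x=k\Big\},
\end{equation}
over operators $R_x$ and scalars $p_x$. Relaxing the first constraint to $\sum_xR_x\le1$ gives the meta-converse. Both values are at most $1$. A code gives the feasible point $R_x=\sum_i\Tr_H(\rho^{1/2}E^i_x\rho^{1/2}D_i)$, $p_x=\sum_i\Tr\rho E^i_x$, so $\SQ\le\SNS$. Our main theorem shows that, in the worst case, no algorithm does better than this program.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an algorithm that maps a Turing machine to an integer $k$, a classical-quantum channel $W$ and a classical channel $W'$ with the following properties. If the machine halts, then $\SQ(W,k)=\SQ(W',k)=1$. If it does not halt, then
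\[
\SQ(W,k)\le\frac{64}{9\pi^2}+\eps\qquad\text{and}\qquad\SQ(W',k)\le\frac8{3\pi}+\eps .
\]
\end{theorem}

\begin{corollary}\label{cor:converse}
Let $\eps>0$ and consider classical-quantum channels.
\begin{enumerate}
\item[(a)] No algorithm returns, on every input $(W,k)$, a number between $(\gamma+\eps)\SQ(W,k)$ and $\SQ(W,k)$.
\item[(b)] Suppose that an algorithm prints, on input $(W,k)$, a sequence of rational upper bounds on $\SQ(W,k)$. Then there is an input with $\SQ(W,k)\le\gamma+\eps$ on which every printed bound is at least $1$.
\item[(c)] $\inf_{W,k}\SQ(W,k)/\SNS(W,k)=\gamma$.
\end{enumerate}
Parts (a) and (b) hold for classical channels with $\sqrt\gamma$ in place of $\gamma$.
\end{corollary}
\begin{proof}
An algorithm as in (a) would decide the halting problem, by the theorem applied with $\eps/2$. If (b) failed, a machine would run forever exactly when a bound below $1$ is eventually printed for its channel. The non-halting machines would then be recursively enumerable. Part (c) follows from Proposition~\ref{prop:lower} and from (b), applied to rational bounds that decrease to $\SNS(W,k)$.
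\end{proof}

For example, there is a classical channel with $\SQ(W,k)<0.85$ on which no level of the hierarchy of~\cite{BFS} rules out perfect transmission.

\paragraph{Comments on the proof}
If the game has small entangled value, Bob cannot guess the key. The outputs of a free lock should then look to him like $n$ random vectors in dimension $n$. There are three obstacles to making this precise. The shared state need not be maximally entangled. Different messages may use the same input. Finally, one message may use many inputs, and Bob does not have to identify which was sent. We bound the success probability by an integral of log-determinants, and we bound each log-determinant with a test operator that is a resolvent. Lemma~\ref{lem:scalar} accounts for the shared state, Lemma~\ref{lem:merge} merges the messages that share an input, and Lemma~\ref{lem:free} controls the interference between different inputs.

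\paragraph{Comments on the ratio}
The constant $1-e^{-1}$ is the probability that a Poisson variable of mean one is nonzero. In the same role we find the free Poisson (Marchenko-Pastur) law of mean one, under which the square root has mean $\frac1{2\pi}\int_0^4\sqrt{4-x}\,dx=\frac8{3\pi}=\sqrt\gamma$.

\subsection{Proof of Theorem~\ref{thm:main} via state discrimination}

Fix $v$ and its lock. Let $H$ be a space with the trace $\tr=\frac1d\Tr$ for some $d\ge\dim H$. We also write $\tr$ for $\tr\ox\tau$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to this trace, $\|\cdot\|$ is the operator norm, and $\cE=\mathrm{id}\ox\tau$.

For $\kappa\ge1\ge\beta>0$, a \emph{$(\kappa,\beta)$-ensemble} consists of operators $\rho>0$ and $\sigma^i_{bu}\ge0$ on $H$ such that $\tr\rho\le1$ and
\begin{equation}\label{eq:ensemble}
\sigma^i_{bu}\le\rho\le\kappa,\qquad\sum_{i,b,u}p_u\sigma^i_{bu}\le\kappa,\qquad\sum_{b,u}p_u\sigma^i_{bu}\le\beta\quad\text{for each }i\in[k].
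\end{equation}
Put $F_{ib}=\sum_u\sigma^i_{bu}\ox\Pi_{bu}$, $F_i=\sum_bF_{ib}$ and $\bar\sigma_b=\sum_i\cE F_{ib}$. Define
\[
f=\max_{D_i\ge0,\ \sum_iD_i=1}\ \sum_i\tr F_iD_i,\qquad m=\sum_i\tr F_i,\qquad g=\max_{\theta_b\ge0,\ \sum_b\theta_b\le1}\ \sum_b\tr\theta_b\bar\sigma_b .
\]
So $f$ measures Bob's success in finding the message, $m\le\kappa$ is the total weight, and $g$ measures his success in guessing the key. The theorem follows from the next two statements.

\begin{lemma}\label{lem:regular}
For every $\eps\in(0,1)$ there is $\kappa$ such that for every $\beta\in(0,1]$ there is $\delta>0$ with the following property. Take a $\delta$-spread game with $\val^*\le\delta$, any locks, and a code with success probability $P$. Then there are $(\kappa,\beta)$-ensembles, one for each $v$, with
\[
\Ev f\ge P-\eps,\qquad\Ev m\le1,\qquad\Ev g\le\beta .
\]
\end{lemma}

\begin{proposition}\label{prop:ensemble}
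For all $\eps\in(0,1)$ and $\kappa\ge1$ there is $C=C(\eps,\kappa)$ such that the following holds for every $\beta\in(0,1]$ and every $(\kappa,\beta)$-ensemble.
\begin{enumerate}
\item[(a)] For a free lock of accuracy at least $N_0$, we have $f\le\gamma\,\frac{1+m}2+\eps+C(g+\beta^{1/4})$. For fixed $\eps$ and $\kappa$, the number $N_0$ is a computable function of $k$ and $|B|$.
\item[(b)] For the table lock, we have $f\le\sqrt\gamma\,\frac{1+3m}4+\eps+C(g+\beta^{1/4})$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\eps$, take $\kappa$ from Lemma~\ref{lem:regular} and $C$ from Proposition~\ref{prop:ensemble}. Choose $\beta$ with $C(\beta+\beta^{1/4})\le\eps$, and then $\delta$ from Lemma~\ref{lem:regular}. Given a machine, compute the game of Lemma~\ref{lem:games}(b). Build $W$ from free locks of accuracy $N_0$ and $W'$ from table locks. If the machine halts, Proposition~\ref{prop:formula} applies. Otherwise, averaging Proposition~\ref{prop:ensemble} over $v$ bounds the success probability of every code by $\gamma+3\eps$ for $W$ and by $\sqrt\gamma+3\eps$ for $W'$.
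\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Put $\lambda=\eps/4$, $\kappa_0=e^{2/\lambda}$, $\kappa=3\kappa_0/\lambda^2$, $L_1=4\kappa/\beta$, $L_2=4L_1/\beta$ and $\delta=\beta/(4L_2)$.

\emph{Step 1: the shared state.} Let $r_l$ be the eigenvalues of $\rho$. Cut the real line into intervals of length $2/\lambda$ with a uniformly random offset, and split $H$ into blocks according to the interval that contains $\log r_l$. Two indices $l,l'$ are separated with probability at most $\frac\lambda2|\log(r_l/r_{l'})|$. Delete the off-diagonal blocks of all encoding operators. In an eigenbasis of $\rho$, the $i$-th term of~\eqref{eq:formula} is $\sum_{l,l'}\sqrt{r_lr_{l'}}\,\tau\big((\widehat E_i)_{ll'}(D_i)_{l'l}\big)$. Since $\sqrt{rr'}\,|\log(r/r')|\le r+r'$, its expected decrease is at most
\[
\frac\lambda2\sum_{l,l'}(r_l+r_{l'})\,\frac{\tau\big(|(\widehat E_i)_{ll'}|^2\big)+\tau\big(|(D_i)_{l'l}|^2\big)}2=\frac\lambda2(\Tr\ox\tau)\big(\rho(\widehat E_i^2+D_i^2)\big)\le\frac\lambda2(\Tr\ox\tau)\big(\rho(\widehat E_i+D_i)\big).
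\]
Here we used $0\le\widehat E_i\le1$. As $\Ev\sum_i\cE\widehat E_i=1=\sum_iD_i$, the total expected loss is at most $\lambda$. The new success probability is an average of those of the codes compressed to single blocks. So one such code succeeds with probability at least $P-\lambda$, and we continue with it. Let $d$ be its dimension and rescale $\rho$ so that $\tr\rho=1$. Then $\rho\le\kappa_0$.

\emph{Step 2: the ensembles.} Let $M_u=\sum_{i,a}E^i_{(u,a)}$, so that $\frac1k\sum_{u\in U}M_u=1$. For fixed $v$ define
\[
M_{bu}=\sum_iE^i_{bu},\qquad\Gamma=\sum_up_u\,\rho^{1/2}M_u\rho^{1/2},\qquad Q=\mathbf 1(\Gamma\le\kappa),\qquad P_{bu}=\mathbf 1(M_{bu}\le L_1).
\]
Then $\sum_bM_{bu}=M_u$ and $\Ev\tr\Gamma=1$. Our ensemble lives on the range of $Q$. It consists of $Q\rho Q$ and
\[
\sigma^i_{bu}=Q\rho^{1/2}P_{bu}E^i_{bu}P_{bu}\rho^{1/2}Q .
\]
The first two conditions in~\eqref{eq:ensemble}, and the bound $m\le\tr\Gamma$, follow from $E^i_{bu}\le1$ and $P_{bu}M_{bu}\le M_{bu}$. For a projection $O$, an operator $Z\ge0$ and $t>0$ we have
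\begin{equation}\label{eq:split}
Z\le(1+t)\,OZO+(1+1/t)\,O^\perp ZO^\perp\qquad\text{and}\qquad OZO\le2Z+2\,O^\perp ZO^\perp .
\end{equation}
The second inequality gives $P_{bu}E^i_{bu}P_{bu}\le2E^i_{bu}+2M_{bu}/L_1$. Since $p_u\le\delta$ and $\sum_{b,u}E^i_{bu}\le1$, we get $\sum_{b,u}p_u\sigma^i_{bu}\le2\delta\kappa_0+2\kappa/L_1\le\beta$, which is the third condition.

Now apply the first inequality with $t=\lambda$, first for $Q$ and then for each $P_{bu}$. This gives
\[
\rho^{1/2}\widehat E_i\rho^{1/2}\le(1+\lambda)^2F_i+Z,\qquad Z=\frac{2\kappa_0}\lambda Q^\perp+\frac4\lambda\sum_{b,u}Q\rho^{1/2}P_{bu}^\perp\rho^{1/2}Q\ox\Pi_{bu}.
\]
The operator $Z$ does not depend on $i$, and $\Ev\tr Z\le\frac{2\kappa_0}{\lambda\kappa}+\frac4{\lambda L_1}\le\lambda$. Hence $P-2\lambda\le(1+\lambda)^2\Ev f$, and so $\Ev f\ge P-4\lambda$.

\emph{Step 3: guessing the key.} Let $O_u=\mathbf 1(M_u\le L_2)$. By~\eqref{eq:split},
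\[
P_{bu}M_{bu}\le2\,O_uM_{bu}O_u+2L_1O_u^\perp\le2\,O_uM_{bu}O_u+\frac{2L_1}{L_2}M_u .
\]
The operators $L_2^{-1}\sum_iO_uE^i_{(u,a)}O_u$, $a\in A$, sum to at most $1$ and do not depend on $v$. The optimal $\theta_b$ in the definition of $g$ sum to at most $1$ and do not depend on $u$. After completion to measurements, they form a strategy for the game with the shared state of the code. Therefore $\Ev g\le2L_2\val^*+2L_1/L_2\le\beta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ensemble} for the free lock}

We need three lemmas. Let $\varphi(y)=y-1-\log y$, which is nonnegative, and decreasing on $(0,1]$. For $s,r>0$ define $K_s(r)\in(0,1)$ and $G_s(r)$ by
\begin{equation}\label{eq:K}
s=\sqrt\gamma\,r\,\frac{K_s(r)}{\sqrt{1-K_s(r)}},\qquad G_s(r)=\frac{K_s(r)}{s^2}.
\end{equation}
Note that $K_s(r)$ increases with $s$ and decreases with $r$.

\begin{lemma}\label{lem:scalar}
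We have $\frac2\pi\int_0^\infty\varphi(K_s(r))\,ds=\frac\gamma2r$. If $\rho>0$ and $\eta\ne0$ is a vector with $\eta\eta^*\le\rho$, then
\[
\frac2\pi\int_0^\infty K_s(\|\eta\|^2)\,\ip{\eta}{G_s(\rho)\eta}\,ds\le1 .
\]
\end{lemma}
\begin{proof}
Regard $s$ as a function of $K$ through~\eqref{eq:K} and integrate by parts:
\[
\int_0^\infty\varphi(K_s(r))\,ds=\int_0^1s\,\frac{1-K}K\,dK=\frac23\sqrt\gamma\,r,\qquad\int_0^\infty(1-K_s(r))\,ds=\int_0^1s\,dK=\frac43\sqrt\gamma\,r .
\]
After multiplication by $\frac2\pi$ these equal $\gamma r/2$ and $\gamma r$.

In terms of $y=1/r$ and $a=4\gamma/s^2$, we have $2\gamma G_s(r)=y(\sqrt{y^2+a}-y)$. The derivative in $y$ is $(\sqrt{y^2+a}-y)^2/\sqrt{y^2+a}$, which is positive and decreasing. So $G_s$ is an increasing concave function of $1/r$. Let $n=\|\eta\|^2$. The hypothesis says that $\ip\eta{\rho^{-1}\eta}\le1$, so Jensen's inequality gives $\ip\eta{G_s(\rho)\eta}\le nG_s(n)$. It remains to note that $nK_s(n)G_s(n)=(1-K_s(n))/(\gamma n)$.
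\end{proof}

For $c,l\ge0$ let $T_c(l)\in[0,1)$ be the solution $T$ of $\varphi(1-T)+Tl=c$. Its derivative in $c$ is $T'_c(l)=\big(\frac T{1-T}+l\big)^{-1}$. If $c=\varphi(K)$ with $K\in(0,1)$, then
\begin{equation}\label{eq:T}
T_c(l)\le1-K,\qquad T_c'(l)\le c^{-1/2},\qquad e^{-l}(1-T_c(l))\le K .
\end{equation}
The first bound is clear. For the second, convexity of $T\mapsto\varphi(1-T)+Tl$ gives $c\le T/T'\le(T')^{-2}$. For the third, $e^{-l}\ge1-l$ gives $\varphi(e^{-l}(1-T))\ge\varphi(1-T)+Tl=\varphi(K)$.

\begin{lemma}\label{lem:merge}
Let $L\ge0$ be an operator on $H$ and write $T_c=T_c(L)$. Take finitely many vectors $x_j\in H$ and numbers $c_j\in(0,c_*]$. Then there are an operator $0\le t\le T_{c_*}$ and vectors $\zeta_j$ such that
\[
\Tr\left[\varphi(1-t)+tL\right]\le\sum_jc_j,\qquad t\zeta_j=(t-T_{c_j})x_j,\qquad\ip{\zeta_j}{t\zeta_j}\le\ip{x_j}{(t-T_{c_j})x_j}.
\]
If $x_j=e^{-L/2}x_j^0$ for fixed vectors $x_j^0$, then $t$ can be chosen to depend continuously on $L$.
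\end{lemma}
\begin{proof}
Let $P_c$ be the orthogonal projection onto the span of the vectors $(T'_c)^{1/2}x_j$ with $c_j>c$. Define
\[
t(c)=\int_0^c(T'_y)^{1/2}P_y(T'_y)^{1/2}\,dy,\qquad t=t(c_*).
\]
Then $0\le t(c)\le T_c$ and $t(c_j)x_j=T_{c_j}x_j$. The function $y/(1-y)$ is operator monotone on $[0,1)$, so for almost every $c$,
\[
\frac d{dc}\Tr\left[\varphi(1-t(c))+t(c)L\right]=\Tr\Big[\Big(\frac{t(c)}{1-t(c)}+L\Big)t'(c)\Big]\le\Tr\left[(T'_c)^{-1}t'(c)\right]=\Tr P_c\le\#\{j:c_j>c\}.
\]
Integration gives the first claim.

Put $\Delta_j=t-t(c_j)$, so that $0\le\Delta_j\le t$ and $\Delta_jx_j=(t-T_{c_j})x_j$. The range of $\Delta_j$ lies in that of $t$, and $\Delta_jt^{-1}\Delta_j\le\Delta_j$, with the inverse taken on the range. So $\zeta_j=t^{-1}\Delta_jx_j$ has the required properties. In the last statement the rank of $P_c$ does not depend on $L$. Hence $P_c$ is continuous in $L$, and so is $t$, by~\eqref{eq:T} and dominated convergence.
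\end{proof}

We now introduce the test operator. Let $\cA_b$ be the algebra of operators $\sum_uZ_u\ox\Pi_{bu}$, with $Z_u$ acting on $H$. Suppose that $t_b\in\cA_b$ satisfy $t_b\ge0$ and $\|t_b\|<1$, and that $\theta_b=\cE t_b$ satisfy $\sum_b\theta_b\le1-\nu$ for some $\nu\in(0,1)$. Define
\begin{equation}\label{eq:R}
X_b=t_b-\theta_b,\qquad h_b=(1-X_b)^{-1}-(1+\theta_b)^{-1},\qquad R^{-1}=1+\sum_bX_b(1-X_b)^{-1}.
\end{equation}
Then $h_b\ge0$ and
\begin{equation}\label{eq:Rlower}
R^{-1}=1-\sum_b\theta_b(1+\theta_b)^{-1}+\sum_bh_b\ \ge\ \nu+\sum_bh_b .
\end{equation}
All this makes sense both for a lock and in the free model. Parts (a) and (b) of the next lemma are versions of standard resolvent and determinant identities for free sums with matrix coefficients; compare~\cite{Leh,BC}.

\begin{lemma}\label{lem:free}
In the free model the following hold.
\begin{enumerate}
\item[(a)] $\tr(qR)=\tr(q(1-X_b))$ for all $q\in\cA_b$. In particular $\cE R=1$.
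\item[(b)] $\tr\log R^{-1}\le\sum_b\tr\varphi(1-t_b)$.
\item[(c)] Let $a_b,q_b\in\cA_b$. Suppose that $\sum_b\cE(a_ba_b^*)\le\alpha^2$ and $\sum_b\|q_b\|_2^2\le\alpha'^2$, and that $\|\sum_{b\in I}\cE a_b\|\le\alpha$ and $\|\sum_{b\in I}\cE q_b\|_2\le\alpha'$ for all $I\subseteq B$. Then $y=R\sum_b(1-X_b)^{-1}a_b$ satisfies
\[
\Big\|\sum_bq_b^*(1-X_b)^{-1}(y-a_b)\Big\|_2\le\frac{24\,\alpha\alpha'}\nu .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an orthonormal basis of the mean-zero part of each $\mathcal C_b$, and call its elements letters of type $b$. The words in which adjacent letters have different types, including the empty word, form an orthonormal basis of $L^2(\mathcal F)$. Consider square-summable series $z=\sum_wz_w\ox w$ whose coefficients are operators on $H$. They satisfy $\cE(zz^*)=\sum_wz_wz_w^*$. Let $\cH_b$ consist of the series whose words begin with a letter of type $b$. If $q\in\cA_b$, $\cE q=0$ and $z\perp\cH_b$, then multiplication just concatenates words, and so
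\begin{equation}\label{eq:concat}
qz\in\cH_b,\qquad\cE(qzz^*q^*)=\cE\big(q\,\cE(zz^*)\,q^*\big).
\end{equation}

Given $a_b\in\cA_b$, we look for $y_b=\cE a_b+y_b^\circ$ with $y_b^\circ\in\cH_b$ such that
\begin{equation}\label{eq:system}
y_b=a_b-X_bz_b,\qquad\text{where }z_b=\sum_{b'\ne b}y_{b'} .
\end{equation}
Give $\bigoplus_b\cH_b$ the norm $\|\sum_b\cE(y^\circ_by_b^{\circ*})\|^{1/2}$, which is complete because $H$ is finite-dimensional. Since $\sum_b\cE X_b^2\le\sum_b\theta_b\le1-\nu$, equation~\eqref{eq:concat} shows that~\eqref{eq:system} is the fixed point equation of a contraction with constant $\sqrt{1-\nu}$. So it has a solution. Its sum $y=\sum_by_b$ satisfies $y_b=(1-X_b)^{-1}(a_b-X_by)$. Summing over $b$, and using~\eqref{eq:system} once more, we find
\begin{equation}\label{eq:y}
y=R\sum_b(1-X_b)^{-1}a_b,\qquad y-a_b=(1-X_b)z_b .
\end{equation}

(a) Take $a_b=1-X_b$ and $a_{b'}=0$ for $b'\ne b$. Then $R=y=(1-X_b)(1+z_b)$, and $z_b\in\bigoplus_{b'\ne b}\cH_{b'}$ is orthogonal to $\cA_b$.

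(b) Replace each $t_b$ by $\lambda t_b$, for $\lambda\in[0,1]$, and let $R_\lambda$ be the resulting operator. By (a),
\[
\frac d{d\lambda}\tr\log R_\lambda^{-1}=\sum_b\tr R_\lambda X_b(1-\lambda X_b)^{-2}=\sum_b\tr X_b(1-\lambda X_b)^{-1}.
\]
Hence $\tr\log R^{-1}=-\sum_b\tr\log(1-X_b)$. Concavity of $\tr\log$ and the inequality $(1-X_b)^{-1}\ge1+X_b$ give
\[
\tr\log(1-t_b)\le\tr\log(1-X_b)-\tr\theta_b(1-X_b)^{-1}\le\tr\log(1-X_b)-\tr t_b ,
\]
which proves (b).

(c) Let $\varrho$ be the norm of the solution $(y_b^\circ)$. Every partial sum $z$ of the $y_b$ has $\cE(zz^*)\le\alpha^2+\varrho^2$. So~\eqref{eq:concat} and~\eqref{eq:system} give $\varrho\le\alpha+\sqrt{1-\nu}\,(\alpha+\varrho)$, and hence $\varrho\le4\alpha/\nu$. By~\eqref{eq:y}, the operator to be bounded is $\sum_{b\ne b'}q_b^*y_{b'}$. This is four times the average of $q^*z$, where $q=\sum_{b\in I}q_b$, $z=\sum_{b\notin I}y_b$, and $I$ is a uniformly random subset of $B$. By~\eqref{eq:concat}, the terms $(\cE q)^*z$ and $(q_b-\cE q_b)^*z$, $b\in I$, are orthogonal, and
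\[
\|q^*z\|_2^2\le\Big(\|\cE q\|_2^2+\sum_{b\in I}\|q_b\|_2^2\Big)\|\cE(zz^*)\|\le2\alpha'^2\cdot\frac{17\alpha^2}{\nu^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ensemble}(a)]
Below, $C$ denotes constants that depend only on $\eps$ and $\kappa$. The symbol $o(1)$ denotes terms that tend to zero as the accuracy of the lock grows, at a computable rate that depends only on $\eps$, $\kappa$, $k$ and $|B|$.

\emph{Step 1: an integral of log-determinants.} Let $(D_i)$ be an optimal measurement and put $Y=\sum_iF_iD_iF_i$. The row matrix $(D_i^{1/2})_i$ has operator norm one, and the row matrix $(F_iD_i^{1/2})_i$ has trace norm $\tr\sqrt Y$. Their inner product is $f$, so (compare~\cite{Tys})
\begin{equation}\label{eq:integral}
2f\le2\tr\sqrt Y=\frac2\pi\int_0^\infty\tr\log(1+Y/s^2)\,ds .
\end{equation}
We have $\tr Y\le\sum_i\tr F_i^2\le(\kappa+\beta)m+o(1)\le3\kappa^2$. By Jensen's inequality the integrand is at most $\log(1+3\kappa^2/s^2)$. At a cost of $\eps/4$, we may therefore restrict $s$ to an interval $[s_0,s_1]\subset(0,\infty)$ that depends only on $\eps$ and $\kappa$.

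\emph{Step 2: rank-one pieces.} For each $(i,b,u)$ put $\bar D=\cE(D_i\Pi_{bu})/p_u$, so that $0\le\bar D\le1$. Write $\sigma=\sigma^i_{bu}$. Choose an orthonormal eigenbasis $(e_j)$ of $\sigma^{1/2}\bar D\sigma^{1/2}$, with eigenvalues $w_j$, and put $\eta_j=\sigma^{1/2}e_j$. Discard the zero vectors, and let $J_{ibu}$ be the set of remaining indices; we take these sets to be disjoint. Put $n_j=\|\eta_j\|^2$ and $\omega_j=p_u/d$. Then
\[
\sigma^i_{bu}=\sum_{j\in J_{ibu}}\eta_j\eta_j^*,\qquad\eta_j\eta_j^*\le\rho,\qquad0\le w_j\le n_j\le\kappa,\qquad\sum_j\omega_jn_j=m,\qquad\sum_j\omega_jw_j=f .
\]
For a family of vectors $\psi=(\psi_j)$ define
\[
[\psi]_{ib}=\sum_u\sum_{j\in J_{ibu}}\psi_j\eta_j^*\ox\Pi_{bu}\in\cA_b .
\]
Since $\ip{\eta_j}{\bar D\eta_{j'}}=w_j\delta_{jj'}$ within each $J_{ibu}$, we have
\begin{equation}\label{eq:pairing}
\sum_{i,b}\tr D_i[\psi]_{ib}^*[\psi']_{ib}=\sum_j\omega_jw_j\ip{\psi_j}{\psi'_j}.
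\end{equation}

\emph{Step 3: the test operator.} Fix $s\in[s_0,s_1]$ and let $\nu=\eps/(4\kappa)$. Put $c_j=\varphi(K_s(n_j))$, $c_*=\varphi(K_{s_0}(\kappa))$ and $\bar c=\sum_j\omega_jc_j$. For an operator $L\ge0$ on $H$, set
\[
\Lambda=e^{-L/2}G_s(\rho)^{1/2},\qquad x_j=\Lambda\eta_j ,
\]
and note that $\|\Lambda\|\le1/s_0$. For each $(b,u)$, apply Lemma~\ref{lem:merge} to all $j\in\bigcup_iJ_{ibu}$ together. This gives an operator $t_{bu}\le1-1/C$ and vectors $\zeta_j$. Let $t_b=\sum_ut_{bu}\ox\Pi_{bu}$, $\theta_b=\cE t_b$ and $\Theta(L)=\sum_b\theta_b$. Then
\begin{equation}\label{eq:cost}
\sum_b\tr\varphi(1-t_b)+\tr L\Theta(L)\le\bar c .
\end{equation}

We choose $L$ by Brouwer's theorem. Let $\mathcal L=\{L\ge0:\tr L\le2\bar c+1\}$, and map $L$ to the point of $\mathcal L$ nearest to $L+\Theta(L)-(1-\nu)$ in $\|\cdot\|_2$. A fixed point $L$ maximizes the linear function $L'\mapsto\tr L'(\Theta(L)-(1-\nu))$ over $\mathcal L$. Comparison with $L'=0$ gives $(1-\nu)\tr L\le\tr L\Theta(L)$, so $\tr L\le2\bar c$. We can therefore add any small positive operator to $L$ without leaving $\mathcal L$, and maximality forces $\Theta(L)\le1-\nu$. Fix this $L$, and define $X_b$, $h_b$ and $R$ by~\eqref{eq:R}.

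We will apply Lemma~\ref{lem:free} to the same coefficients in the free model, and transfer the conclusions to the lock as follows. In both models, $R^{-1}$ has its spectrum in $[\nu,C|B|]$. On this interval the inverse and the logarithm have explicit uniform polynomial approximations. Hence $\tr\log R$, and the trace of any product of boundedly many copies of $R$ and elements of the $\cA_b$ of norm at most $C$, differ by $o(1)$ between the two models. This is uniform in $\dim H$ because $\tr1\le1$.

Apply $\log y\le y-1$ to $R^{1/2}\Lambda(s^2+Y)\Lambda^*R^{1/2}$ and use multiplicativity of the determinant:
\[
\tr\log(1+Y/s^2)\le s^2\tr\Lambda^*R\Lambda-\tr\log K_s(\rho)-\tr1+\tr L+\tr\log R^{-1}+\tr\Lambda^*R\Lambda Y .
\]
By Lemma~\ref{lem:free}(a), the first term is at most $\tr K_s(\rho)+o(1)$. By Lemma~\ref{lem:free}(b) and~\eqref{eq:cost}, we have $\tr L+\tr\log R^{-1}\le\bar c/(1-\nu)+o(1)$. Thus
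\begin{equation}\label{eq:logdet}
\tr\log(1+Y/s^2)\le\tr\varphi(K_s(\rho))+\frac{\bar c}{1-\nu}+\sum_i\tr D_i\,(\Lambda F_i)^*R\,(\Lambda F_i)+o(1).
\end{equation}

\emph{Step 4: separating the keys.} Fix $i$. Put $\xi_b=[x]_{ib}$, so that $\xi=\sum_b\xi_b=\Lambda F_i$. Put $\zeta_b=[\zeta]_{ib}$ and
\[
r_b=(1-X_b)^{-1}t_b\zeta_b=h_b(1+\theta_b)\zeta_b,\qquad a_b=(1-X_b)(\xi_b+r_b),\qquad q_b=(1-X_b)(\xi_b-r_b).
\]
Let $r=\sum_br_b$. By~\eqref{eq:Rlower}, the row matrix $(R^{1/2}h_b^{1/2})_b$ is a contraction. Using $1+\theta_b=(1-X_b)+t_b$, we get
\[
r^*Rr\le\sum_b\zeta_b^*(1+\theta_b)h_b(1+\theta_b)\zeta_b=\sum_b\big(\zeta_b^*t_b\zeta_b+r_b^*(1-X_b)r_b\big).
\]
Let $y=R(\xi+r)=R\sum_b(1-X_b)^{-1}a_b$ and $\Omega_i=\sum_bq_b^*(1-X_b)^{-1}(y-a_b)$. Writing $\re$ for the Hermitian part, we have
\[
\xi^*R\xi-r^*Rr=\re\sum_b(\xi_b-r_b)^*y=\sum_b\big(\xi_b^*(1-X_b)\xi_b-r_b^*(1-X_b)r_b\big)+\re\Omega_i .
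\]
Add the last two displays, take the trace against $D_i$, and sum over $i$. By~\eqref{eq:pairing} and Lemma~\ref{lem:merge},
\begin{equation}\label{eq:diag}
\sum_i\tr D_i\,(\Lambda F_i)^*R\,(\Lambda F_i)\le\sum_j\omega_jw_j\ip{x_j}{(1-T_{c_j}+\theta_b)x_j}+\Big(\sum_i\|\Omega_i\|_2^2\Big)^{1/2},
\end{equation}
where $b$ is the key attached to $j$. For the last term we used $\sum_i\|D_i\|_2^2\le1$. The third bound in~\eqref{eq:T} gives
\[
\ip{x_j}{(1-T_{c_j})x_j}\le K_s(n_j)\ip{\eta_j}{G_s(\rho)\eta_j}.
\]
The terms with $\theta_b$ sum to at most $\kappa\sum_b\tr(\Lambda^*\theta_b\Lambda\bar\sigma_b)$, and this is at most $Cg$ because $\sum_b\Lambda^*\theta_b\Lambda\le C$.

\emph{Step 5: the interference term.} We check the hypotheses of Lemma~\ref{lem:free}(c) for fixed $i$. For a family $\psi$ let $\Sigma(\psi)=\sum_{b,u}p_u\sum_{j\in J_{ibu}}\psi_j\psi_j^*$. Any vectors satisfy
\begin{equation}\label{eq:CS}
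\Big(\sum_j\psi_j\eta_j^*\Big)\Big(\sum_j\psi_j\eta_j^*\Big)^*\le\Big\|\sum_j\eta_j\eta_j^*\Big\|\sum_j\psi_j\psi_j^* .
\end{equation}
Together with~\eqref{eq:ensemble}, this gives for every $I\subseteq B$
\[
\sum_b\cE\big([\psi]_{ib}[\psi]_{ib}^*\big)\le\kappa\,\Sigma(\psi),\qquad\Big(\sum_{b\in I}\cE[\psi]_{ib}\Big)\Big(\sum_{b\in I}\cE[\psi]_{ib}\Big)^*\le\beta\,\Sigma(\psi).
\]
By Lemma~\ref{lem:merge}, we have $q_b=[\psi']_{ib}$ and $a_b=[\psi]_{ib}$ for
\[
\psi'_j=(1+\theta_b-2t_{bu}+T_{c_j})x_j,\qquad\psi_j=x_j+\theta_bx_j-T_{c_j}x_j .
\]
Since $\|\psi'_j\|\le C\|\eta_j\|$, we may take $\alpha'^2=C\tr F_i$.

The operator $t_{bu}$, which involves the other messages, has cancelled from $\psi_j$. This lets us bound $\Sigma(\psi)$ in operator norm, term by term. First, $\Sigma(x)\le C\beta$ by~\eqref{eq:ensemble}. Second, the vectors $\theta_bx_j$ contribute at most $C\beta\sum_b\theta_b^2\le C\beta$. Third, $T_{c_j}x_j=\int_0^{c_j}T'_cx_j\,dc$, so the Cauchy-Schwarz inequality gives
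\begin{equation}\label{eq:levels}
(T_{c_j}x_j)(T_{c_j}x_j)^*\le2\sqrt{c_*}\int_0^{c_*}\sqrt c\ T'_c\,x_jx_j^*\,T'_c\,dc .
\end{equation}
As $\|T'_c\|\le c^{-1/2}$, these vectors contribute at most $4c_*\|\Sigma(x)\|\le C\beta$. So we may take $\alpha^2=C\beta$.

Applied to a single set $J_{ibu}$, the bounds~\eqref{eq:CS} and~\eqref{eq:levels} also show that $a_b$ and $q_b=2(1-X_b)\xi_b-a_b$ have norm at most $C$. The conclusion of Lemma~\ref{lem:free}(c) therefore transfers to the lock, and $\sum_i\|\Omega_i\|_2^2\le C\beta m+o(1)$.

\emph{Step 6: integration.} Combining~\eqref{eq:logdet}, \eqref{eq:diag} and Step 5, we obtain for $s\in[s_0,s_1]$
\[
\tr\log(1+Y/s^2)\le\tr\varphi(K_s(\rho))+\sum_j\omega_j\Big[\frac{\varphi(K_s(n_j))}{1-\nu}+w_jK_s(n_j)\ip{\eta_j}{G_s(\rho)\eta_j}\Big]+C(g+\sqrt\beta)+o(1).
\]
The first two terms on the right are nonnegative, so we may extend their integrals to $(0,\infty)$. By~\eqref{eq:integral} and Lemma~\ref{lem:scalar},
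\[
2f\le\frac\gamma2+\frac{\gamma m}{2(1-\nu)}+f+\frac\eps4+C(g+\sqrt\beta)+o(1).
\]
Removing the factor $1/(1-\nu)$ costs at most $\kappa\nu=\eps/4$. We choose $N_0$ so that the last term is at most $\eps/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ensemble} for the table lock}

Lemma~\ref{lem:free} is not available for classical independence. We therefore replace $Y$ by an operator that does not involve the decoder, which is where the constant $\sqrt\gamma$ comes from.

\begin{proof}[Proof of Proposition~\ref{prop:ensemble}(b)]
We view operators as random matrices on $H$, so that $\cE$ is the expectation. We have $Y\le\sum_iF_i^2=Y_0+\Delta$, where $Y_0=\sum_{i,b}F_{ib}^2$ and $\Delta=\sum_i\sum_{b\ne b'}F_{ib}F_{ib'}$. Hence, by~\eqref{eq:integral},
\[
f\le\tr\sqrt{Y_0}+\tr\sqrt{|\Delta|}\le\tr\sqrt{Y_0}+\|\Delta\|_1^{1/2}.
\]
The $i$-th term of $\Delta$ is four times the average of $ZZ'$, where $Z=\sum_{b\in I}F_{ib}$, $Z'=\sum_{b\notin I}F_{ib}$, and $I\subseteq B$ is uniformly random. For fixed $I$, the matrices $Z$ and $Z'$ are independent and $\cE(Z'^2)\le\beta^2+\kappa\beta$. So $\|ZZ'\|_1\le\|Z^{1/2}\|_2\|Z^{1/2}Z'\|_2\le\sqrt{2\kappa\beta}\,\tr F_i$. Thus $\|\Delta\|_1\le C\sqrt\beta$.

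Write $2\tr\sqrt{\gamma Y_0}$ as an integral as in~\eqref{eq:integral}. Since $\tr Y_0\le\kappa^2$, we may again restrict to $s\in[s_0,s_1]$ at a cost of $\eps/4$. Put $G=G_s(\rho)$ and $K=K_s(\rho)\ge1/C$, and now let
\[
h_b=\gamma\sum_iG^{1/2}F_{ib}^2G^{1/2},\qquad\theta_b=\cE\big(h_b(1+h_b)^{-1}\big)\le\kappa\,G^{1/2}\bar\sigma_bG^{1/2}.
\]
Then $\sum_b\theta_b\le C$, and therefore $\sum_b\tr\theta_b^2\le\kappa\sum_b\tr(G^{1/2}\theta_bG^{1/2}\bar\sigma_b)\le Cg$. Let $M\ge K$ be a random matrix independent of $h_b$. By concavity of $\tr\log$, and then by $y\le\log(1+y)+y^2/2$ for $y\ge0$,
\begin{align*}
\tr\log(M+h_b)&=\tr\log M+\tr\log\big(1+h_b^{1/2}M^{-1}h_b^{1/2}\big)\\
&\le\tr\log M+\tr\log(1+h_b)+\tr\theta_b(M^{-1}-1)\\
&\le\tr\log(M+\theta_b)-\tr\theta_b+\tr\log(1+h_b)+C\tr\theta_b^2 .
\end{align*}
Use this to replace the $h_b$ by the $\theta_b$, one at a time, in $\tr\log(K+\sum_bh_b)$. Then apply $\log y\le y-1$ to $K+\sum_b\theta_b$. The result is
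\[
\tr\log(1+\gamma Y_0/s^2)=\tr\log\Big(K+\sum_bh_b\Big)-\tr\log K\le\tr\varphi(K)+\sum_b\tr\log(1+h_b)+Cg .
\]
Define $\eta_j$, $n_j$ and $\omega_j$ as before, but from an eigenbasis of $\sigma^i_{bu}$, so that $(\sigma^i_{bu})^2=\sum_jn_j\eta_j\eta_j^*$. The function $\tr\log(1+\cdot)$ is subadditive on positive operators, and $\log(1+y)\le\varphi(a)+ay$ for all $a>0$. Hence
\[
\sum_b\tr\log(1+h_b)\le\sum_j\omega_j\big[\varphi(K_s(n_j))+\gamma n_jK_s(n_j)\ip{\eta_j}{G\eta_j}\big].
\]
Lemma~\ref{lem:scalar} now gives $2\sqrt\gamma\,\tr\sqrt{Y_0}\le\frac\gamma2+\frac{3\gamma}2m+\frac\eps4+Cg$, which proves the claim.
\end{proof}

\subsection{Tightness of Theorem~\ref{thm:main}}

It remains to check that $\gamma$ cannot be replaced by a smaller number. This is a calculation with the square-root measurement, in the spirit of~\cite{Mon}. We use the random code of~\cite{BF}, with the codewords drawn by free measurements in place of independent samples. See~\cite{NS} for the standard facts on free Poisson variables.

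\begin{proposition}\label{prop:lower}
Every classical-quantum channel satisfies $\SQ(W,k)\ge\gamma\,\SNS(W,k)$ for all $k$.
\end{proposition}
\begin{proof}
Take an optimal solution of~\eqref{eq:NS}. Draw $x$ with probability $p_x/k$ and $r$ uniformly from $[0,1]$, and let $Q=\mathbf 1(R_x>rp_x)$. The pair $(x,Q)$ takes finitely many values $(x_j,Q_j)$, with probabilities $\omega_j$, and
\[
\sum_j\omega_jQ_j=\frac1k,\qquad\sum_j\omega_j\Tr W_{x_j}Q_j=\SNS(W,k).
\]
Let $(P^i_j)_j$, $i\in[k]$, be freely independent projective measurements with $\tau(P^i_j)=\omega_j$. The parties share a maximally entangled state. To send $i$, Alice measures $(P^i_j)_j$ and inputs $x_j$. Define the projections $T_i=\sum_jP^i_j\ox Q_j$, and put $Y=\sum_iT_i$ and $Z=(Y+\lambda)^{-1/2}$ for $\lambda>0$. Bob decodes with $D_i=ZT_iZ$, completed to a measurement. Message $i$ is decoded correctly with probability at least $(\tau\ox\Tr)(\widehat W_iZT_iZ)$, where $\widehat W_i=\sum_jP^i_j\ox W_{x_j}$. As $Z$ is a continuous function of $Y$, finite-dimensional codes approach this value, by asymptotic freeness~\cite{Voi}.

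Let $\cE_i$ be the trace-preserving conditional expectation onto the algebra of operators $\sum_jP^i_j\ox M_j$, and let $\psi$ be the normalized trace. We have $(\tau\ox\mathrm{id})(T_i-\frac1k)=0$. Every polynomial in $T_1,\dots,T_k$ is a scalar linear combination of alternating products of the operators $T_l-\frac1k$. By freeness, $\psi$ annihilates all nonempty alternating products, and $\cE_i$ annihilates all of them except $T_i-\frac1k$. So the $T_i$ are free projections of trace $1/k$, and $\cE_i(Z)$ lies in the span of $1$ and $T_i$. It follows that $\cE_i(ZT_i)=aT_i$, where $a=k\psi(ZT_i)=\psi(ZY)$ by symmetry. The Kadison-Schwarz inequality gives $\cE_i(ZT_iZ)\ge a^2T_i$. Hence the success probability is at least $a^2\,\SNS(W,k)$, and $a\to\psi(\sqrt Y)$ as $\lambda\to0$.

Finally, let $Y_1,\dots,Y_k$ be free variables with the free Poisson law of rate $1/k$. Their support projections are free and have trace $1/k$, so we may identify them with the $T_i$. The conditional expectation onto the algebra generated by these projections maps $Y_i$ to $T_i$, because $Y_i$ also has trace $1/k$. The sum $\sum_iY_i$ is free Poisson of rate one. Jensen's inequality thus gives $\psi(\sqrt Y)\ge\psi\big(\sqrt{\sum_iY_i}\big)=\frac8{3\pi}$.
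\end{proof}

\section{Discussion}

The picture found in~\cite{BF} has a counterpart for entanglement-assisted coding over classical-quantum channels. In both settings the meta-converse gives the best possible approximation ratio. The Poisson law gives way to the free Poisson law, and NP-hardness gives way to undecidability, so the optimality of the meta-converse no longer rests on a complexity assumption. These are worst-case statements, and they do not preclude better bounds for structured channels.

The main question left open is the threshold for classical channels, which lies in $[\gamma,\sqrt\gamma]$. We expect it to be $\gamma$. By Lemma~\ref{lem:regular}, it would suffice to prove the bound of Proposition~\ref{prop:ensemble}(a) for the table lock. Our reduction also uses an unbounded number of messages, and we do not know whether $\SQ(W,k)$ is computable for fixed $k$, even for $k=2$.

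\appendix

\section{The projection games of Lemma~\ref{lem:games}}\label{app:games}

Any projection game can be made $\delta$-spread. Discard the questions of probability zero. Take an integer $n$ for which all the numbers $n\mu(u)$ are integers, and replace $u$ by $n\mu(u)$ equally likely copies. The new marginal is uniform, and $\mu(u|v)\le1/(n\mu(v))\le\delta$ when $n$ is large. Neither value changes, since Alice could have chosen the copy herself.

For (a), take the magic square game~\cite{Mer} in the form where Alice fills in a row or a column with the required parity and Bob fills in one of its cells. This is a projection game with $\val<1=\val^*$. By Raz's theorem~\cite{Raz}, the classical value of its parallel repetitions tends to zero.

For (b), Ji, Natarajan, Vidick, Wright and Yuen~\cite{JNVWY} compute from a Turing machine a game with the following properties. If the machine does not halt, the entangled value is at most $\frac12$. If it halts, there is a perfect projective strategy in which the players' measurements for the same question always agree, and in which the measurements for two questions that can be asked together commute.

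Convert this game into a projection game. Alice receives both questions and must name an accepted pair of answers. Bob receives one of the two questions, together with its position, and must match her answer to it. (If some pair of questions of positive probability has no accepted answers, the machine does not halt, and we output a fixed game of small value.) In the halting case the new game has $\val^*=1$, by the commutation property. In the other case its entangled value is bounded away from $1$ by an absolute constant~\cite[Section 2]{DSV}. Finally, Dinur, Steurer and Vidick~\cite[Theorem 1]{DSV} show that the $n$-fold repetition of a projection game has entangled value at most $(1-C(1-\val^*)^c)^{n/2}$, for absolute constants $c,C>0$. A number of repetitions depending only on $\delta$ gives (b). This consequence of~\cite{JNVWY} is also recorded in~\cite{MS,CMPS}.

\end{document}
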